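\documentclass[aps,prd,onecolumn,amsmath,amssymb,eqsecnum,nofootinbib]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\DeclareMathOperator{\arctanh}{arctanh}
\DeclareMathOperator{\arcsinh}{arcsinh}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Mass formulas and a universal mass bound for magnetized black holes with Baryonic charge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how Baryonic charge constrains the mass of a black hole in the neutral pion sector of gauged Skyrme--Maxwell--Einstein theory. A relation between the two was recently proposed for a static black hole in a Melvin--Bonnor background. We show that its cutoff-independent part is a horizon integral $N$, and we evaluate $N$ in closed form for rotating, charged black holes in both Melvin--Bonnor and Bertotti--Robinson fields. We then prove a relation that needs neither an exact solution nor any symmetry: every stable marginally outer trapped sphere without monopole charge satisfies $\mathcal A\geq4\pi(Q_e^2+\pi^2KN^2)$, where $\mathcal A$ is its area, $Q_e$ its electric charge and $K$ the Skyrme coupling. In particular, the irreducible mass is at least the flat-space Bogomol'nyi energy of the Baryonic charge. The proof rests on an integral identity that extends the Harrison factor of the Melvin geometry to arbitrary surfaces. Exact black holes come within six percent of the resulting bound on $N$.
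\end{abstract}

\maketitle

\section{Introduction}

How much Baryonic charge can a black hole of given size carry? An answer requires control of gravity and of the strong interaction in a regime where both are nonlinear, so analytic results are scarce. Magnetic fields offer a way in. In gauged Skyrme--Maxwell theory (GSMT), the Baryonic current is topological and contains the Callan--Witten term \cite{Skyrme,GW,CW}. Through this term, a neutral pion gradient along a magnetic field carries Baryonic charge. The same mechanism underlies pion domain walls \cite{SS}, the chiral soliton lattice \cite{BY} and monopole black hole Skyrmions \cite{MSW}.

Canfora, Neira and Oh \cite{CNO} observed that this sector of GSMT, coupled to gravity, is equivalent to Einstein--Scalar--Maxwell theory and inherits its solution-generating techniques. Their example is a rotating geometry whose scalar diverges on the axis. Barrientos, Canfora, Cisterna, M\"uller and Neira \cite{BCCMN} applied the equivalence to static black holes in external magnetic fields. In the Melvin--Bonnor case they subtracted the infinite charge of the background and found a formula linking mass, magnetic field and Baryonic charge. In the Bertotti--Robinson case their scalar is singular on the horizon and axis, and the net charge is zero. Delice \cite{Delice} has since constructed scalar-dressed Bertotti--Robinson black holes with regular horizons, in the setting of Einstein--Scalar--Maxwell and Brans--Dicke theory.

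Each of these relations belongs to one solution. For electric charge, by contrast, there is a law obeyed by all stable horizons, $\mathcal A\geq4\pi Q_e^2$, due to Gibbons \cite{Gibbons} and to Dain, Jaramillo and Reiris \cite{DJR}. It has been extended to include angular momentum \cite{GJR} and dilaton couplings \cite{Yazadjiev,FS}. Those inequalities involve the net charges and the spin, all of which vanish for the black holes of \cite{BCCMN}.

Here we obtain the corresponding law for Baryonic charge. We first express the charge of a black hole as a horizon integral $N$. This removes a cutoff-dependent term from the mass formula of \cite{BCCMN}, and lets us extend that formula to arbitrary spin and electric charge in both backgrounds. Our main result is that
\begin{equation}
M_{\rm irr}\equiv\sqrt{\frac{\mathcal A}{16\pi}}\ \geq\ \frac12\sqrt{Q_e^2+\pi^2KN^2}
\label{intro}
\end{equation}
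for every stable horizon without monopole charge. The horizon may be dynamical, and its shape, magnetic field and pion profile are arbitrary. The metrics used as examples come from known techniques. What is new, to our knowledge, is the evaluation of their charges, the inequality \eqref{intro}, and the identity behind it.

Section~\ref{sec2} recalls the mapping and defines $N$. Section~\ref{sec3} derives the mass formulas. Section~\ref{sec4} proves \eqref{intro} and shows that it is nearly optimal. Section~\ref{sec5} discusses consequences and open questions.

\section{The Mapping and the Baryonic charge of a horizon}\label{sec2}

We follow the conventions of \cite{CNO,BCCMN}, in which $c=4\pi G=\epsilon_0=1$ and
\begin{equation}
S=\int d^4x\sqrt{-g}\left(\frac R4-\frac14F_{\mu\nu}F^{\mu\nu}
+\frac K4\Tr\Big[L^\mu L_\mu+\frac\lambda8[L_\mu,L_\nu][L^\mu,L^\nu]\Big]\right).
\end{equation}
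Here $U\in SU(2)$, $L_\mu=U^{-1}(\partial_\mu U+A_\mu[t_3,U])$ and $t_3=i\sigma_3$. Masses are lengths, so a mass $M$ has energy $M/G=4\pi M$.

In the neutral pion sector, $U=\exp(\Psi t_3)$, all commutators vanish. The field equations become $\Box\Psi=0$, $\nabla_\mu F^{\mu\nu}=0$ and $G_{\mu\nu}=2T_{\mu\nu}$, with \cite{CNO}
\begin{equation}
T_{\mu\nu}=K\Big(\partial_\mu\Psi\partial_\nu\Psi-\frac12g_{\mu\nu}(\partial\Psi)^2\Big)
+F_{\mu\alpha}F_\nu{}^\alpha-\frac14g_{\mu\nu}F_{\alpha\beta}F^{\alpha\beta}.
\label{T}
\end{equation}
Only the Callan--Witten part of the Baryonic density survives:
\begin{equation}
\rho_B=-3\epsilon^{ijk}\partial_i\Tr\big[A_jt_3\big(U^{-1}\partial_kU+\partial_kU\,U^{-1}\big)\big]
=12\,\epsilon^{ijk}\partial_iA_j\,\partial_k\Psi .
\end{equation}
The charge in a three-dimensional region $\mathcal H$ is therefore
\begin{equation}
Q_B=\frac1{24\pi^2}\int_{\mathcal H}\rho_B=\frac1{2\pi^2}\int_{\mathcal H}d\Psi\wedge F .
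\label{QB}
\end{equation}

The integrand equals $d(\Psi F)$, which is why a pion domain wall carries a charge proportional to the flux through it \cite{SS}. Accordingly, for a topological sphere $\mathcal S$ without monopole charge, $\oint_{\mathcal S}F=0$, we define
\begin{equation}
N[\mathcal S]=\frac1{2\pi^2}\oint_{\mathcal S}\Psi F .
\label{N}
\end{equation}
The angle $\Psi$ is single valued on a sphere, and adding a constant to it does not change \eqref{N}. Thus $N$ is finite, gauge invariant and independent of coordinates. For smooth fields in the neutral sector, on simply connected regions, Stokes' theorem gives it three interpretations.
\begin{enumerate}
\item If $\mathcal S$ bounds a regular region, $N$ is the Baryonic charge inside.
\item The difference of $N$ between two sections of a horizon is the Baryonic charge that crossed the horizon between them.
\item The charge between a horizon $\mathcal S$ and a surrounding sphere $\mathcal S'$ is $N[\mathcal S']-N[\mathcal S]$. Any horizonless background with the same $\Psi$ and the same pullback of $F$ on $\mathcal S'$ contains the charge $N[\mathcal S']$. Hence, wherever $\mathcal S'$ is placed,
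\begin{equation}
Q_B^{\text{exterior}}-Q_B^{\text{background}}=-N[\mathcal S].
\label{subtraction}
\end{equation}
\end{enumerate}
The charge missing from the exterior is thus the charge on the horizon. We call $N$ the Baryonic charge of the black hole.

\section{Rotating Baryonic Melvin--Bonnor and Bertotti--Robinson solutions}\label{sec3}

Consider a stationary, axisymmetric electrovacuum solution
\begin{equation}
ds^2=-\frac{\rho^2}{X}dt^2+X(d\varphi-\omega\,dt)^2+e^{2\nu}(d\rho^2+dz^2),\qquad A=A_tdt+A_\varphi d\varphi ,
\end{equation}
where $\varphi$ has the period $2\pi C$ that makes the axis regular. Let $\Psi(\rho,z)$ solve the flat three-dimensional Laplace equation. The Eri\c{s}--G\"urses theorem \cite{EG} states that the same Maxwell field, together with $\Psi$ and the replacement $\nu\to\nu+\gamma$, solves the coupled equations if
\begin{equation}
\gamma_{,\rho}=K\rho\,(\Psi_{,\rho}^2-\Psi_{,z}^2),\qquad\gamma_{,z}=2K\rho\,\Psi_{,\rho}\Psi_{,z}.
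\label{EG}
\end{equation}

We only use profiles that are polynomials in $\rho^2$ and $z$. Then $\gamma$ can be taken to be such a polynomial, divisible by $\rho^2$. In all the seeds below, $\rho^2$, $z$ and the tensor $\rho^2e^{2\nu}(d\rho^2+dz^2)$ are smooth expressions in the Boyer--Lindquist variables $r$ and $x=\cos\theta$ near the horizon and axis. The dressing therefore preserves regularity there, and it leaves the horizon metric unchanged.

In this section we take the uniform gradient
\begin{equation}
\Psi=kz,\qquad e^{2\gamma}=e^{-Kk^2\rho^2}.
\label{linear}
\end{equation}
This is the profile of \cite{CN,BCCMN}; its earlier history is reviewed in \cite{Delice}. In our examples the horizon $r=r_+$ is the segment $\rho=0$, $z=\sigma x$, and $A_\varphi$ takes the same value at both poles. Integrating \eqref{N} by parts, with orientation $d\theta\wedge d\varphi$, gives
\begin{equation}
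N=\frac C\pi\int_{-1}^1\big[A_\varphi(r_+,x)-A_\varphi(r_+,1)\big]\,\partial_x\Psi\,dx ,
\label{axial}
\end{equation}
where $\partial_x\Psi=k\sigma$ for \eqref{linear}.

\subsection{The static Melvin--Bonnor black hole}

With $f=1-2M/r$ and $\Lambda=1+\frac14B^2r^2\sin^2\theta$, the dressed Schwarzschild--Melvin solution is
\begin{equation}
ds^2=\Lambda^2\Big[-fdt^2+e^{2\gamma}\Big(\frac{dr^2}f+r^2d\theta^2\Big)\Big]+\frac{r^2\sin^2\theta}{\Lambda^2}d\varphi^2,
\qquad A=\frac{Br^2\sin^2\theta}{2\Lambda}d\varphi .
\label{SM}
\end{equation}
Here $\rho=r\sqrt f\sin\theta$, $z=(r-M)x$ and $C=1$. On a sphere of constant $r$,
\begin{equation}
\oint\Psi F=2\pi k(r-M)\int_{-1}^1\frac2B\Big(1-\frac1\Lambda\Big)dx=\frac{8\pi k}B(r-M)\,g\Big(\frac{Br}2\Big),
\qquad g(b)=1-\frac{\arcsinh b}{b\sqrt{1+b^2}} .
\label{sphere}
\end{equation}
Setting $r=2M$ gives the static mass formula
\begin{equation}
N=\frac{4kM}{\pi B}\,g(BM).
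\label{Nstatic}
\end{equation}

Let us compare it with \cite{BCCMN}, where $k$ is called $K$ and the factor $1/2\pi^2$ is dropped. There the black hole and the $M=0$ background are cut off at the same value of $r$. By \eqref{sphere}, the difference of the integrals of $d\Psi\wedge F$ tends to
\begin{equation}
-\frac{8\pi kM}B\big[g(BM)+1\big]=-2\pi^2N-\frac{8\pi kM}B ,
\label{old}
\end{equation}
which is their Eq.~(3.12). The last term arises because the two pion fields differ by $kM\cos\theta$ on the cutoff sphere. It is multiplied by $1+c$ if the background is cut off at $r+cM$ instead. It also diverges as $B\to0$, where the Baryonic density vanishes.

The matching required in \eqref{subtraction} can be done exactly. Send the point $(r,\theta)$ to the point of the background with $\rho=r\sin\theta$ and $z=(r-M)\cos\theta$. Both $\Psi$ and $A$ then agree, and the last term of \eqref{old} is absent.

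This changes both limits of the mass formula. Take $k,B>0$. Since
\begin{equation}
\frac d{db}\big[b\,g(b)\big]=\frac{b^2}{1+b^2}+\frac{b\arcsinh b}{(1+b^2)^{3/2}}>0,
\end{equation}
each $N>0$ determines one mass, and
\begin{equation}
M\simeq\Big(\frac{3\pi N}{8kB}\Big)^{1/3}\quad(BM\ll1),\qquad M\simeq\frac{\pi B}{4k}N\quad(BM\gg1).
\end{equation}
The linear regime found in \cite{BCCMN} survives, with twice the slope. A small black hole carries a charge proportional to $M^3$.

\subsection{Spin and charge in the Melvin--Bonnor background}

Let $\Delta=r^2-2mr+a^2+q^2$, $\Sigma=r^2+a^2x^2$, $\sigma=\sqrt{m^2-a^2-q^2}$ and $r_+=m+\sigma$. The Ernst potentials of Kerr--Newman with respect to $\partial_\varphi$ are \cite{EW,AG}
\begin{equation}
\begin{aligned}
\Phi&=q\,\frac{a-irx}{r+iax},\\
\mathcal E&=(r^2+a^2)(1-x^2)+q^2x^2-2iamx(3-x^2)+\frac{2a(1-x^2)\big[ma(1-x^2)+iq^2x\big]}{r+iax},
\end{aligned}
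\end{equation}
with signs chosen so that $g_{\varphi\varphi}=\re\mathcal E-|\Phi|^2$ and $A_\varphi=\re\Phi$. The Harrison transformation, with $\Lambda=1+B\Phi+\frac14B^2\mathcal E$, produces
\begin{equation}
X=\frac{\re\mathcal E-|\Phi|^2}{|\Lambda|^2},\qquad
e^{2\nu}(d\rho^2+dz^2)=|\Lambda|^2\Sigma\Big(\frac{dr^2}\Delta+d\theta^2\Big),
\end{equation}
\begin{equation}
A_\varphi=\re\frac{\Phi+\frac12B\mathcal E}\Lambda=\frac2B-\frac1B\re\frac{2+B\Phi}\Lambda .
\label{Amelvin}
\end{equation}
The Weyl coordinates are $\rho=\sqrt\Delta\sin\theta$ and $z=(r-m)x$, and $C$ is the value of $|\Lambda|^2$ on the axis \cite{Hiscock}. The functions $\omega$ and $A_t$ are given in \cite{GMP} and do not enter \eqref{axial}.

The product $(r+iax)\mathcal E$ is a cubic in $x$ with leading coefficient $-ia\Delta$. On the horizon it therefore reduces to a quadratic,
\begin{equation}
(r_++iax)\mathcal E=q^2r_++4ma^2+ia(q^2-4mr_+)x+2\sigma(r_+^2+a^2)(1-x^2).
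\end{equation}
Consequently
\begin{equation}
\frac{2+B\Phi}\Lambda\bigg|_{r_+}=\frac{v_0+iv_1x}{\mathcal P(x)},\qquad\mathcal P(x)=p_0+ip_1x+p_2(1-x^2),
\end{equation}
where
\begin{equation}
\begin{aligned}
p_0&=r_++Bqa+\tfrac14B^2(q^2r_++4ma^2),&\qquad v_0&=2r_++Bqa,\\
p_1&=a-Bqr_++\tfrac14B^2a(q^2-4mr_+),&v_1&=2a-Bqr_+,\\
p_2&=\tfrac12B^2\sigma(r_+^2+a^2),&C&=(p_0^2+p_1^2)/(r_+^2+a^2).
\end{aligned}
\end{equation}
Completing the square in $Ba$ gives $p_0\geq r_+-q^2/4m>0$, so $\re\mathcal P>0$ on $[-1,1]$. Write
\begin{equation}
v_0+iv_1x=v_0-\frac{v_1p_1}{2p_2}-\frac{iv_1}{2p_2}\mathcal P' .
\end{equation}
With $\mathcal D=4p_2(p_0+p_2)-p_1^2$, the two integrals needed are
\begin{equation}
\int_{-1}^1\frac{\mathcal P'}{\mathcal P}dx=2i\arctan\frac{p_1}{p_0},\qquad
\int_{-1}^1\frac{dx}{\mathcal P}=\frac2{\sqrt{\mathcal D}}\arctanh\frac{\sqrt{\mathcal D}}{p_0+2p_2}.
\end{equation}
The second follows from the substitution $x=(\tau-1)/(\tau+1)$, and is understood by analytic continuation when $\mathcal D\leq0$. Inserting these into \eqref{axial} and \eqref{Amelvin}, we obtain
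\begin{equation}
N=\frac{k\sigma C}{\pi B}\left[\frac{2(v_0p_0+v_1p_1)}{p_0^2+p_1^2}-\frac{v_1}{p_2}\arctan\frac{p_1}{p_0}
-\frac{2v_0p_2-v_1p_1}{p_2\sqrt{\mathcal D}}\arctanh\frac{\sqrt{\mathcal D}}{p_0+2p_2}\right].
\label{NMelvin}
\end{equation}
This is the mass formula for the whole family, exact in $a$, $q$ and $B$. For $a=q=0$ the bracket equals $4g(Bm)$, and we recover \eqref{Nstatic}.

\subsection{Spin and charge in the Bertotti--Robinson background}

We use the rotating, charged black holes of Ovcharenko and Podolsk\'y \cite{PO,OP}, in the form and with the dressing given in Eqs.~(13)--(23) and Table~I of \cite{Delice}:
\begin{equation}
ds^2=\frac1{\Omega^2}\Big[-\frac{I\Delta}\Sigma(dt-a\sin^2\theta\,d\varphi)^2
+\Sigma e^{2\gamma}\Big(\frac{dr^2}{I\Delta}+\frac{d\theta^2}P\Big)
+\frac{P\sin^2\theta}\Sigma\big(a\,dt-(r^2+a^2)d\varphi\big)^2\Big],
\end{equation}
\begin{equation}
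A_\varphi=\frac1\Omega\Big[(1+\eta^2)a^2B-\eta r-\frac1B+\frac r\Sigma\Big(\eta a^2(1-x^2)-mB(r^2+a^2)x^2\Big)\Big].
\end{equation}
In this subsection
\begin{equation}
\begin{gathered}
\Delta=(1+\eta^2)a^2-2mr+\Big(1+\eta^2-\frac{q^2}{a^2}\Big)r^2,\qquad I=(1+\eta Br)^2+B^2r^2,\\
\Omega^2=I-B^2\Delta x^2,\qquad P=1+B^2\sigma^2x^2,\qquad\sigma=\tfrac12\Delta'(r_+),\qquad C=(1+B^2\sigma^2)^{-1},\\
\eta=\frac{q\sqrt{1+(q^2-a^2)B^2-(m^2+q^2)a^2B^4}-amB}{a(1+q^2B^2)},
\end{gathered}
\end{equation}
and $r_+$ is the outer root of $\Delta$. The Weyl coordinates are
\begin{equation}
\rho=\frac{\sqrt{I\Delta P}\,\sin\theta}{\Omega^2},\qquad z=\frac{(I\Delta'-I'\Delta)\,x}{2\Omega^2}.
\end{equation}

On the horizon $\Omega^2=I(r_+)$ is constant and $z=\sigma x$. The identity $(r^2+a^2)x^2=\Sigma-r^2(1-x^2)$ gives
\begin{equation}
A_\varphi(r_+,x)-A_\varphi(r_+,1)=\frac{r_+(\eta a^2+mBr_+^2)}{\sqrt{I(r_+)}}\,\frac{1-x^2}{r_+^2+a^2x^2},
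\end{equation}
and \eqref{axial} becomes
\begin{equation}
N=\frac{2k\sigma\,r_+(\eta a^2+mBr_+^2)}{\pi a^2(1+B^2\sigma^2)\sqrt{I(r_+)}}
\left[\frac{r_+^2+a^2}{ar_+}\arctan\frac a{r_+}-1\right].
\label{NBR}
\end{equation}

The static seed of \cite{BCCMN} is obtained, in a different radial coordinate, by setting $q=0$ and then $a\to0$. In that case $\eta=-mB$, $\sigma=m$, $r_+=2m/(1+B^2m^2)$ and $I(r_+)=1$, so
\begin{equation}
N=\frac{8kBm^3}{3\pi(1+B^2m^2)^2}.
\end{equation}
Bertotti--Robinson black holes therefore do carry net Baryonic charge, and their static mass formula is algebraic. The zero found in \cite{BCCMN} is a property of the even profile $\Psi\propto\ln\rho$ used there.

The two families can be checked against each other. To first order in $B$, the electrically neutral black hole has $q=-2amB$ in the Melvin--Bonnor family and $q=0$ in the Bertotti--Robinson family. Both horizon potentials then reduce to $2mB\sigma r_+^2(1-x^2)/\Sigma$, so the two charges agree. In both families $N\to0$ in the extremal limit $\sigma\to0$ at fixed $k$, because the pion field becomes constant on the horizon.

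\section{A universal mass bound}\label{sec4}

The formulas above depend on the chosen background and profile. We now drop both choices, along with stationarity and axial symmetry.

Let $\mathcal S$ be a smooth sphere in a spacelike slice. Let $u$ be the future unit normal of the slice, $n$ the outward unit normal of $\mathcal S$ within it, and $\ell=u+n$. The sphere is marginally outer trapped if the expansion $\theta_\ell$ vanishes. It is \emph{stable} if $\delta_{hn}\theta_\ell\geq0$ for some positive function $h$. This is the standard condition satisfied by outermost apparent horizons \cite{AMS}. We write $E_\perp$ and $B_\perp$ for the normal electric and magnetic fields, and $Q_e=\frac1{4\pi}\oint E_\perp$. In this section $\nabla$ and $\mathcal K$ are the connection and Gaussian curvature of $\mathcal S$, and the area element is implicit.

We shall prove the following statement. \emph{In the neutral pion sector, every stable marginally outer trapped sphere with $\oint B_\perp=0$ satisfies}
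\begin{equation}
\mathcal A\ \geq\ 4\pi\left(Q_e^2+\pi^2KN^2\right),
\label{main}
\end{equation}
\emph{and the inequality is strict if $N\neq0$. This remains true if further sources obeying the dominant energy condition are added to \eqref{T}.} In particular, a pion mass and a nonnegative cosmological constant are allowed.

\subsection{Stability}

The variation of the expansion is \cite{AMS,GS}
\begin{equation}
\delta_{hn}\theta_\ell=-\nabla^2h+2Y\cdot\nabla h+\Big(\mathcal K-G(u,\ell)-\tfrac12|\varsigma|^2+\nabla\cdot Y-|Y|^2\Big)h ,
\label{variation}
\end{equation}
where $\varsigma$ is the shear of $\ell$ and $Y$ is the normal connection. Following Galloway and Schoen \cite{GS}, put $Z=Y-\nabla\ln h$. Stability then reads
\begin{equation}
\nabla\cdot Z-|Z|^2+\mathcal K-G(u,\ell)-\tfrac12|\varsigma|^2\geq0 .
\end{equation}
Multiply by $\alpha^2$, for any smooth function $\alpha$, and integrate by parts. Since $-2\alpha Z\cdot\nabla\alpha-\alpha^2|Z|^2\leq|\nabla\alpha|^2$,
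\begin{equation}
\oint\alpha^2\,G(u,\ell)\leq\oint\big(|\nabla\alpha|^2+\mathcal K\alpha^2\big).
\end{equation}

With $\bar\ell=u-n$, the Einstein equations give $G(u,\ell)=T(\ell,\ell)+T(\ell,\bar\ell)$. The first term is nonnegative. By \eqref{T}, the second is
\begin{equation}
T(u,u)-T(n,n)=E_\perp^2+B_\perp^2+K|\nabla\Psi|^2 .
\end{equation}
Additional sources can only increase $G(u,\ell)$. Hence
\begin{equation}
\oint\alpha^2\big(E_\perp^2+K|\nabla\Psi|^2\big)\leq\oint\Big[|\nabla\alpha|^2+(\mathcal K-B_\perp^2)\alpha^2\Big].
\label{stability}
\end{equation}

The area--charge inequality of \cite{Gibbons,DJR} follows from $\alpha=1$. That choice bounds the $L^2$ norms of $B_\perp$ and $\nabla\Psi$. To bound $\oint\Psi B_\perp$ from them one would need a Poincar\'e constant, and the area does not control that constant on elongated surfaces. We use instead a test function adapted to the magnetic field.

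\subsection{A Harrison factor for arbitrary surfaces}

Since $\oint B_\perp=0$, the equation $\nabla^2\chi=B_\perp$ has a smooth solution on $\mathcal S$. Define
\begin{equation}
V=\nabla\chi,\qquad s=|V|^2,\qquad\alpha=1+s .
\label{alpha}
\end{equation}
Rotating $V$ by a right angle gives the vector potential of $F|_{\mathcal S}$ in Coulomb gauge. On the horizon of \eqref{SM}, $s=A_\varphi^2/g_{\varphi\varphi}=B^2M^2\sin^2\theta$, so there $\alpha$ is exactly the Harrison factor $\Lambda$.

Let $H_{ab}=\nabla_a\nabla_b\chi$, and let $W$ be the trace-free part of $H-B_\perp V\otimes V$. We claim that, for every metric on the sphere,
\begin{equation}
\oint\Big[|\nabla\alpha|^2+(\mathcal K-B_\perp^2)\alpha^2\Big]=4\pi-2\oint|W|^2 .
\label{identity}
\end{equation}

To prove this, start from $\nabla s=2HV$ and Bochner's formula,
\begin{equation}
\mathcal Ks=\tfrac12\nabla^2s-|H|^2-V\cdot\nabla B_\perp .
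\end{equation}
Multiply by $2+s$, note that $s(2+s)=\alpha^2-1$, and integrate by parts:
\begin{equation}
\oint\mathcal K(\alpha^2-1)=\oint\Big[-2|HV|^2+2B_\perp H(V,V)-(2+s)\big(|H|^2-B_\perp^2\big)\Big].
\label{step1}
\end{equation}
The $2\times2$ matrix $H$ has trace $B_\perp$ and determinant $\frac12(B_\perp^2-|H|^2)$. Contracting its Cayley--Hamilton identity twice with $V$ gives
\begin{equation}
2|HV|^2=2B_\perp H(V,V)+s\big(|H|^2-B_\perp^2\big).
\label{CH}
\end{equation}
Now add the integral of $|\nabla\alpha|^2-B_\perp^2\alpha^2=4|HV|^2-B_\perp^2(1+s)^2$ to \eqref{step1}, and eliminate $|HV|^2$ with \eqref{CH}:
\begin{equation}
\oint\Big[|\nabla\alpha|^2+(\mathcal K-B_\perp^2)\alpha^2\Big]-\oint\mathcal K
=\oint\Big[-2|H|^2+4B_\perp H(V,V)+B_\perp^2(1-2s-s^2)\Big].
\label{step2}
\end{equation}
On the other hand, $H-B_\perp V\otimes V$ has trace $B_\perp(1-s)$, so
\begin{equation}
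|W|^2=|H|^2-2B_\perp H(V,V)+B_\perp^2s^2-\tfrac12B_\perp^2(1-s)^2 .
\end{equation}
The integrand on the right of \eqref{step2} is therefore $-2|W|^2$. The Gauss--Bonnet theorem, $\oint\mathcal K=4\pi$, completes the proof of \eqref{identity}.

\subsection{The bound}

Combining \eqref{stability} with \eqref{identity} gives
\begin{equation}
\oint\alpha^2\big(E_\perp^2+K|\nabla\Psi|^2\big)\leq4\pi .
\label{key}
\end{equation}
The Baryonic charge is
\begin{equation}
2\pi^2N=\oint\Psi\,\nabla^2\chi=-\oint V\cdot\nabla\Psi .
\end{equation}
Since $2|V|\leq\alpha$ and $1\leq\alpha$, the Cauchy--Schwarz inequality yields
\begin{equation}
(4\pi^2N)^2\leq\Big(\oint\alpha|\nabla\Psi|\Big)^2\leq\mathcal A\oint\alpha^2|\nabla\Psi|^2,
\qquad(4\pi Q_e)^2\leq\mathcal A\oint\alpha^2E_\perp^2 .
\label{CS}
\end{equation}
By \eqref{key}, $16\pi^4KN^2+16\pi^2Q_e^2\leq4\pi\mathcal A$, which is \eqref{main}.

Equality would force $\alpha|\nabla\Psi|$ to be constant. This function vanishes at a maximum of $\Psi$, so $\Psi$ would be constant and $N=0$. The statement is proved. The pion field equation was never used, so the result also holds with the anomalous coupling $\Psi F\wedge F$, which does not contribute to $T_{\mu\nu}$.

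The coefficient in \eqref{main} has a simple meaning. In flat space, the energy of the neutral sector obeys the elementary Bogomol'nyi bound
\begin{equation}
\frac12\int\big(|\vec B|^2+K|\vec\nabla\Psi|^2\big)d^3x\ \geq\ \sqrt K\,\Big|\int\vec B\cdot\vec\nabla\Psi\,d^3x\Big|=2\pi^2\sqrt K\,|Q_B| .
\end{equation}
Equation \eqref{main} implies
\begin{equation}
\frac{M_{\rm irr}}G\ \geq\ 2\pi^2\sqrt K\,|N| ,
\end{equation}
with the same constant. Gravitational binding cannot bring the irreducible energy per Baryon of a stable horizon below the flat-space value.

\subsection{Exact black holes close to the bound}

Consider \eqref{SM} with a general polynomial profile. Any polynomial $\psi(x)$ is the horizon value of the harmonic polynomial
\begin{equation}
\Psi(\rho,z)=\frac1\pi\int_0^\pi\psi\Big(\frac{z+i\rho\cos\beta}M\Big)d\beta ,
\end{equation}
so by \eqref{EG} it defines an exact solution with regular horizon and axis. Put $b=BM$, $y=1-x^2$ and $w=y/\Lambda^2$, where $\Lambda=1+b^2y$ on the horizon. The horizon data are
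\begin{equation}
ds^2_{\mathcal S}=4M^2\Big(\frac{dx^2}w+w\,d\varphi^2\Big),\qquad A_\varphi=\frac{2Mby}\Lambda,\qquad
\mathcal K=-\frac{w''}{8M^2},\qquad B_\perp^2=\frac{b^2x^2}{M^2\Lambda^4},
\end{equation}
and $M_{\rm irr}=M$.

We test stability on the bifurcation sphere, within the static slice. There $Y$ and $\varsigma$ vanish. Because $dr=0$ on that sphere, $d\Psi$ and $F$ are tangential, and $T(\ell,\ell)=0$. Differentiation gives
\begin{equation}
-(w\Lambda')'-\tfrac12w''\Lambda=\frac1\Lambda+\frac{\Lambda'(y'\Lambda-y\Lambda')}{\Lambda^3}=\frac1\Lambda+\frac{4b^2x^2}{\Lambda^3}.
\end{equation}
In \eqref{variation} with $h=\Lambda$, the last term cancels against the magnetic field, leaving
\begin{equation}
\delta_{\Lambda n}\theta_\ell=\frac{1-K(1-x^2)\,\psi'(x)^2}{4M^2\Lambda}.
\label{criterion}
\end{equation}
The horizon is thus stable, for every $B$, whenever $K(1-x^2)\psi'^2\leq1$. For the black hole of \cite{BCCMN} this holds if $\sqrt K\,|k|M\leq1$. Some such restriction is necessary: \eqref{Nstatic} grows without limit with $k$ at fixed area, so the stability hypothesis cannot be removed from \eqref{main}.

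Now choose
\begin{equation}
\sqrt K\,\psi_j'(x)=\sum_{i=0}^j\binom{2i}i\Big(\frac x2\Big)^{2i}.
\end{equation}
These polynomials increase with $j$ towards $(1-x^2)^{-1/2}$, so all the corresponding horizons are stable. By \eqref{axial} and monotone convergence,
\begin{equation}
\lim_{j\to\infty}\frac{\pi\sqrt K\,N_j}{2M_{\rm irr}}=\int_0^\pi\frac{b\sin^2\theta}{1+b^2\sin^2\theta}\,d\theta
=\frac\pi b\Big(1-\frac1{\sqrt{1+b^2}}\Big).
\end{equation}
At $b=4/3$ the limit is $3\pi/10\approx0.942$, while \eqref{main} says that this ratio never exceeds one. The largest constant $c_*$ for which $M_{\rm irr}\geq c_*\sqrt K\,|N|$ holds on all stable horizons therefore satisfies
\begin{equation}
\frac\pi2\ \leq\ c_*\ \leq\ \frac53 .
\label{window}
\end{equation}
The coefficient of $Q_e^2$ in \eqref{main} is optimal, since the extremal Reissner--Nordstr\"om horizon attains it.

\section{Conclusions and Perspectives}\label{sec5}

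In the neutral pion sector, the Baryonic charge of a magnetized black hole is a property of its horizon. This led to the mass formulas \eqref{NMelvin} and \eqref{NBR}, which correct the static formula of \cite{BCCMN} and extend it to rotating, charged black holes in both external fields. It also led to the inequality \eqref{main}, which relates mass and Baryonic charge on any stable horizon without monopole charge.

The inequality bounds the total mass wherever a Penrose inequality is available. Take complete, asymptotically flat, time-symmetric data obeying the dominant energy condition. Each component of the outermost minimal surface is a stable sphere with $M_{\rm ADM}\geq M_{\rm irr}$ \cite{HI}. For a component without monopole charge we then have
\begin{equation}
M_{\rm ADM}\geq\frac12\sqrt{Q_e^2+\pi^2KN^2}.
\end{equation}
A Penrose inequality without time symmetry, stated in terms of the minimum enclosing area, has recently been announced \cite{OAI}. Nothing above relies on it.

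Our results have three limitations. First, $N$ counts the charge carried by the Callan--Witten term. Ordinary Skyrmions that have fallen through the horizon lie outside the neutral sector and are not counted. Second, the exact solutions are not asymptotically flat and, like the Melvin--Bonnor solution of \cite{BCCMN}, can be singular far from the black hole. Both $N$ and \eqref{main} involve only a neighborhood of the horizon. Third, we have located the optimal constant only within the interval \eqref{window}.

Besides determining that constant, it would be natural to include angular momentum, so as to unify \eqref{main} with the inequality of \cite{GJR}. Horizons with monopole charge are also open, since there \eqref{N} changes under constant shifts of $\Psi$. Finally, \eqref{identity} makes no reference to pions, so it applies to stable horizons in any theory with a minimally coupled Maxwell field.

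\end{document}
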